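\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Vertex boundaries of small sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the vertex-isoperimetric problem in the Cayley graph of $S_n$
generated by all transpositions. We determine, up to a constant factor, how
small the neighbourhood of a set of given size can be, except for sizes near
$\sqrt{n!}$, where our bounds differ by a power of $\log n$. The answer changes
form at $\sqrt{n!}$: below this size balls are best up to a constant, and above
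it they are beaten by neighbourhoods of Young subgroups. For sets of density
$e^{-cn}$, with $c>0$ fixed, we find the minimum to within a factor $1+o(1)$, in
terms of an extremal problem for doubly stochastic matrices. The proofs combine
entropy with a switching argument.
\end{abstract}

\section{Introduction}

The vertex-isoperimetric problem for a graph asks how few vertices can lie
within distance one of a set of given size. It has been solved for only a few
families of graphs; see Leader~\cite{leader} for a survey. In 1966,
Harper~\cite{harper} proved that balls are optimal in the cube. Bollob\'as and
Leader~\cite{bl} solved the problem for grids, and Harper~\cite{harper2}
obtained an asymptotic solution for Hamming graphs over large alphabets. Alon,
Boppana and Spencer~\cite{abs} gave an asymptotic inequality for neighbourhoods
of large radius in the powers of an arbitrary graph. All these graphs are
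Cartesian products, and the proofs depend on this.

The symmetric group is a classical example with no product structure. In 1979,
Maurey~\cite{maurey} showed that it exhibits concentration of measure, and
Talagrand~\cite{talagrand} later strengthened his inequality. These results
concern neighbourhoods of large radius. Diaconis and Shahshahani~\cite{ds}
computed the spectrum of the random transposition walk, and Gao and
Quastel~\cite{gq} and Goel~\cite{goel} showed that this walk loses relative
entropy at a rate of order $1/n$. As for edge boundaries, Ben Efraim conjectured
that they are minimised by initial segments of the lexicographic order, and
Ellis, Filmus and Friedgut~\cite{eff} confirmed this for sets of size $(n-t)!$
when $n$ is large in terms of $t$. Much less is known about vertex boundaries.
We know of no earlier result that gives even the right power of $n$ for sets of
size, say, $(n!)^{3/4}$.

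The \emph{transposition graph} has vertex set $S_n$, with $\sigma$ joined to
$\sigma\circ(i\,j)$ for all distinct $i,j\in[n]$. For $A\subseteq S_n$, let
$N^t(A)$ be the set of permutations within distance $t$ of $A$, and let
$N(A)=N^1(A)$. Thus $N(A)$ is the union of $A$ and its vertex boundary. This
paper is concerned with the following question.

\begin{question}\label{q:main}
Given $1\le m\le n!$, how large is
\[
v(n,m)=\min\left\{\frac{|N(A)|}{|A|}\ :\ A\subseteq S_n,\ |A|=m\right\}?
\]
\end{question}

We need a little more notation. Throughout, $n\ge2$, logarithms are natural, and
\[
c=c(n,m)=\frac1n\log\frac{n!}{m},
\]
so that a set of size $m$ has density $e^{-cn}$. A \emph{ball} is a set
$N^t(\{\sigma\})$. The \emph{Young subgroup} of a partition of $[n]$ consists of
the permutations that map every part to itself.

Harper's theorem suggests that balls should be close to optimal. For fixed
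$0<\alpha<1$, a ball of size $(n!)^{\alpha+o(1)}$ expands by a factor of order
$n$. Our first result shows that this is the right power of $n$ precisely when
$\alpha\le1/2$.

\begin{thm}\label{thm:exponent}
If $0<\alpha\le1$ is fixed and $m=(n!)^{\alpha+o(1)}$, then
\[
v(n,m)=n^{\min\{1,\,2-2\alpha\}+o(1)}.
\]
\end{thm}

On each side of the threshold we can find the order of magnitude. Below it, every
ball is optimal up to a constant factor.

\begin{restatable}{thm}{thmSmall}\label{thm:small}
Let $\eps>0$. If $1\le m\le(n!)^{1/2-\eps}$, then
\[
v(n,m)=\Theta_\eps\left(\frac{n^2\log n}{\log(nm)}\right).
\]
\end{restatable}

Above the threshold, the right order is attained by sets built from
neighbourhoods of Young subgroups.

\begin{restatable}{thm}{thmLarge}\label{thm:large}
There is an absolute constant $C$ such that, for all $n$ and $m$,
\[
\frac1C\min\left\{(1+c)^2e^{2c},\ \frac{n}{(\log n)^4}\right\}
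\ \le\ v(n,m)\ \le\ C(1+c)^2e^{2c}.
\]
In particular, $v(n,m)=\Theta\big((1+c)^2e^{2c}\big)$ whenever
$m\ge(\log n)^{3n}\sqrt{n!}$.
\end{restatable}

When $c$ is bounded, Theorem~\ref{thm:large} says only that $v(n,m)$ is bounded.
Our last result identifies the limit for every fixed $c>0$. Call a non-negative
square matrix \emph{balanced} if each row and each column has average $1$. For a
non-negative $k\times k$ matrix $x$, put
\[
h(x)=\frac1{k^2}\sum_{i,j}x_{ij}\log x_{ij},
\]
where $0\log0=0$. If all the entries of $x$ are positive, put also
\[
\Delta(x)=\max_{i,i',j,j'}\frac{x_{ij}\,x_{i'j'}}{x_{ij'}\,x_{i'j}}.
\]
The number $\log\Delta(x)$ is the projective diameter of
Birkhoff~\cite{birkhoff}. For $s\ge0$, define
\[
\gamma(s)=\inf\{\Delta(x):x\text{ is a positive balanced matrix with }h(x)\ge s\}.
\]

\begin{restatable}{thm}{thmLimit}\label{thm:limit}
If $n\to\infty$ and $c(n,m)\to c_0$, where $0<c_0<\infty$, then
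$v(n,m)\to\gamma(c_0)$.
\end{restatable}

Section~\ref{sec:switch} develops the switching argument, and
Section~\ref{sec:constr} contains the constructions for
Theorems~\ref{thm:small} and~\ref{thm:large}. We prove Theorem~\ref{thm:small}
in Section~\ref{sec:small}, and Theorems~\ref{thm:large} and~\ref{thm:exponent}
in Section~\ref{sec:large}. Theorem~\ref{thm:limit} needs a different argument,
which is given in Section~\ref{sec:limit}. Section~\ref{sec:conclusion}
describes what our results leave undecided.

\section{Entropy and switching}\label{sec:switch}

Fix a set $A\subseteq S_n$ of size $m\ge1$, and let $\rho=|N(A)|/|A|$. We reveal
a random member of $A$ one position at a time, in a random order, as in
Radhakrishnan's proof~\cite{radha} of Bregman's theorem. At most stages, two
unrevealed positions are then almost independent. This use of conditioning is
the pinning argument of Montanari~\cite{montanari} and of Raghavendra and
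Tan~\cite{rt}.

Let $\sigma$ be uniform on $A$, and let $i_1,\dots,i_n$ be an independent
uniformly random ordering of $[n]$. For $0\le t<n$, write $k=n-t$ and
\[
T=T_t=\big((i_1,\sigma(i_1)),\dots,(i_t,\sigma(i_t))\big).
\]
The $k$ positions and the $k$ values that do not occur in $T$ are \emph{free}.
For a free position $i$ and a free value $j$, let
\[
x^T_{ij}=k\cdot\mathbb P(\sigma(i)=j\mid T).
\]
The matrix $x^T$ is balanced, and $0\le h(x^T)\le\log k$. We usually drop the
superscript. Consider the conditional entropies
\[
H_t=H\big(\sigma(i_{t+1})\mid T_t,i_{t+1}\big)=\log(n-t)-\E\,h(x^{T_t}).
\]
By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{t=0}^{n-1}H_t=\log m\qquad\text{and}\qquad
\sum_{t=0}^{n-1}\E\,h(x^{T_t})=cn.
\end{equation}

Now fix $t\le n-2$, and put $\eta_t=H_t-H_{t+1}$. We use three distributions on
quintuples $(T,i,i',j,j')$, where $i,i'$ are free positions and $j,j'$ are free
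values.
\begin{itemize}
\item $P$ is the distribution of
$(T_t,i_{t+1},i_{t+2},\sigma(i_{t+1}),\sigma(i_{t+2}))$.
\item Under $Q'$, we first choose $T=T_t$. We then choose $(i,j)$ and $(i',j')$
independently, each from the distribution $x^T/k^2$.
\item $Q$ is $Q'$ conditioned on $i\ne i'$.
\end{itemize}
For every event $F$ we have $|Q(F)-Q'(F)|\le1/k$. Since $x^T$ is balanced, under
$Q'$ and given $T$, each of $(i,j')$ and $(i',j)$ is uniformly distributed on
the $k^2$ free pairs. Our first lemma compares $P$ with $Q$.

\begin{lem}\label{lem:compare}
We have $\eta_t\ge0$. Moreover, for every event $F$ and every $K>1$,
\[
\big|\sqrt{P(F)}-\sqrt{Q(F)}\big|\le\sqrt{\eta_t}
\qquad\text{and}\qquad
P(F)\log K\le\eta_t+KQ(F).
\]
\end{lem}
\begin{proof}
The triple $(T,i,i')$ has the same distribution under $P$ and $Q$. Given this
triple, the $Q$-distribution of $(j,j')$ is the product of the marginals of its
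$P$-distribution. Hence $\E_P\log(P/Q)$ is the conditional mutual information of
$j$ and $j'$, which equals $H_t-H_{t+1}$. Since $\log y\ge2(1-y^{-1/2})$, we get
$\eta_t\ge\sum(\sqrt P-\sqrt Q)^2$. Thus $\eta_t\ge0$, and the first inequality
follows from the triangle inequality in $\ell^2(F)$.

By Jensen's inequality, $\E_Pf-\eta_t\le\log\E_Qe^f$ for every function $f$.
Taking $f=(\log K)\mathbf 1_F$ gives the second inequality.
\end{proof}

For an event $E$, let $E^*$ be the event obtained by exchanging $j$ and $j'$ in
each quintuple of $E$. The next lemma shows that if $\rho$ is small, then $E$
cannot be likely while $E^*$ is very unlikely.

\begin{lem}\label{lem:switch}
The following hold for every event $E$.
\begin{enumerate}
\item[(a)] If $x_{ij}x_{i'j'}\ge R\,x_{ij'}x_{i'j}$ on $E$, where $R>0$, then
$Q(E^*)\le Q(E)/R$.
\item[(b)] $P(E)^2\le\rho\,\big(P(E^*)+4/k\big)$.
\item[(c)] If $x_{ij},x_{i'j'}\ge L$ on $E$, where $L>0$, then
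$P(E)^2\le\rho\,\big(P(E^*)+8/(Lk)\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $(T,i,i')$, the $Q$-probability of $(j,j')$ is $x_{ij}x_{i'j'}/k^2$. This
gives (a).

For (b) and (c), condition on $S=(i_1,\dots,i_t)$. By a \emph{pair} we mean an
ordered pair of distinct positions outside $S$. Say that a pair $(a,b)$ is
\emph{marked} in $\pi\in S_n$ if $(\pi|_S,a,b,\pi(a),\pi(b))\in E^*$. Let
$d(\pi)$ be the proportion of pairs that are marked in $\pi$. Let
$f(\pi)\le d(\pi)$ be the proportion that are marked and satisfy
$\pi\circ(a\,b)\in A$. Then $f$ vanishes outside $N(A)$, and substituting
$\sigma=\pi\circ(a\,b)$ gives $\sum_\pi f(\pi)=|A|\,P(E\mid S)$. By the
Cauchy--Schwarz inequality,
\[
P(E\mid S)^2\ \le\ \frac{\rho}{|A|}\sum_\pi f(\pi)\,d(\pi)
\ \le\ \rho\;\E\,d\big(\sigma\circ(a\,b)\big),
\]
where $\sigma$ is uniform on $A$ and $(a,b)$ is an independent uniform pair.

Write $\pi=\sigma\circ(a\,b)$. A pair that avoids $a$ and $b$ is marked in $\pi$
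if and only if it is marked in $\sigma$, and $\E\,d(\sigma)=P(E^*\mid S)$. The
remaining pairs form a proportion at most $4/k$ of all pairs.

Under the hypothesis of (c), a pair $(a',b')$ that is marked in $\pi$ satisfies
$x_{a'\pi(b')}\ge L$ and $x_{b'\pi(a')}\ge L$. Each row of $x$ has at most $k/L$
entries of size at least $L$. So at most $4k/L$ marked pairs involve $a$ or $b$,
and they form a proportion at most $8/(Lk)$ of all pairs. Averaging over $S$ and
using Jensen's inequality, we obtain (b) and (c).
\end{proof}

\section{Sets with small neighbourhoods}\label{sec:constr}

Here we prove the upper bounds in Theorems~\ref{thm:small} and~\ref{thm:large}.
The following lemma spares us from constructing a set of size exactly $m$.

\begin{lem}\label{lem:translates}
Let $B\subseteq S_n$ be non-empty and let $t\ge1$. Suppose that
$|N^t(B)|\le R^t|B|$ and $|N^{t-1}(B)|\le m$. Then $v(n,m)\le3R$. If $m<n!$,
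then also
\[
v(n,m)\le R\left(\frac1{1-m/n!}+\frac{|N^{t-1}(B)|}{m}\right).
\]
\end{lem}
\begin{proof}
For some $0\le s<t$, the set $D=N^s(B)$ satisfies $|N(D)|\le R|D|$. Suppose that
$m<n!$, and let $j$ be the least integer with $j|D|\ge m/(1-m/n!)$. The union of
$j$ independent random translates of $D$ has expected size
\[
n!\Big(1-\big(1-|D|/n!\big)^j\Big)\ \ge\ \frac{j|D|}{1+j|D|/n!}\ \ge\ m.
\]
So some such union contains a set $A$ of size $m$, and $|N(A)|\le Rj|D|$. This
proves the second bound, which implies the first when $m\le n!/2$. For larger $m$
we have $v(n,m)\le2$.
\end{proof}

We begin with balls. A permutation with $n-s$ cycles is at distance $s$ from the
identity. The number $w_s$ of such permutations is the $s$th elementary
symmetric function of $1,2,\dots,n-1$. It follows that, for $0\le s<n$,
\[
\binom{n-s}2w_s\ \le\ (s+1)\,w_{s+1}\ \le\ \binom n2w_s.
\]
Hence a ball $B$ of radius $t<n$ satisfies
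\begin{equation}\label{eq:ball}
\frac1{t+1}\binom{n-t}2\ \le\ \frac{|N(B)|}{|B|}\ \le\ 1+\frac1{t+1}\binom n2.
\end{equation}
Also $(n-1)!/(n-1-t)!\le|B|\le n^{2t}$. In particular, if $0<\alpha<1$ and
$|B|=(n!)^{\alpha+o(1)}$, then $t/n$ is bounded away from $0$ and $1$, and so $B$
expands by a factor $\Theta(n)$.

\begin{lem}\label{lem:balls}
For all $n$ and $m$, we have $v(n,m)=O\big(n^2\log n/\log(nm)\big)$. The same
bound holds for $|N(B)|/|B|$ if $B$ is a ball of size $m$.
\end{lem}
\begin{proof}
Let $t=\lfloor\log m/(2\log n)\rfloor$, so that $t+1\ge\log(nm)/(3\log n)$. A
ball of radius $t$ has size at most $m$, so the first assertion follows
from~\eqref{eq:ball} and Lemma~\ref{lem:translates}. A ball of size $m$ has
radius at least $t$, so the second follows from~\eqref{eq:ball}.
\end{proof}

For larger sets it is better to start from a Young subgroup than from a point.

\begin{lem}\label{lem:young}
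For all $n$ and $m$, we have $v(n,m)=O\big((1+c)^2e^{2c}\big)$.
\end{lem}
\begin{proof}
Let $q=\lceil2e^{c+4}\rceil$. Since $v(n,m)\le n^2$, we may assume that $n\ge q$.
Split $[n]$ into $q$ parts of size at most $2n/q$, and let $B$ be the Young
subgroup of this partition. Then $|B|\le(2n/q)^n\le(2e/q)^n\,n!$. Let
$t=\lceil n/(4\log q)\rceil$, so that $n/(2\log q)\le2t\le n/\log q$.

To each $\sigma\in S_n$ associate the function that sends $i$ to the part
containing $\sigma(i)$. Each function arises from at most $|B|$ permutations. If
$\sigma\in N^t(B)$, then its function differs from that of the identity in at
most $2t$ places. Therefore
\[
|N^t(B)|\ \le\ \binom n{2t}q^{2t}|B|\ \le\ (2eq\log q)^{2t}|B|.
\]
The right-hand side is at most $q^{6t}|B|\le(2e^4/q)^n\,n!\le m$. By
Lemma~\ref{lem:translates}, we have $v(n,m)\le3(2eq\log q)^2$.
\end{proof}

\section{Balls are best up to a constant below $\sqrt{n!}$}\label{sec:small}

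We now prove the first of our two order-of-magnitude results.

\thmSmall*

Once most of $\sigma$ has been revealed, the value at a further position is
fairly predictable. So it is likely that two positions both carry predictable
values, and that exchanging these values gives two unpredictable ones. The
reverse event is very rare, and Lemma~\ref{lem:switch} turns this imbalance into
a lower bound on $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:balls}, only the lower bound is needed. We may assume that
$\eps\le1/4$ and that $n$ is large. Implied constants in this proof may depend on
$\eps$. Let $|A|=m$, keep the notation of Section~\ref{sec:switch}, and put
\[
a=\frac{\log m}{n\log n}\le\frac12-\eps,\qquad
u=\frac{\log(nm)}{\log n}=1+an.
\]
We have to show that $\rho=\Omega(n^2/u)$.

The sequence $H_t$ is non-negative and non-increasing. So, by~\eqref{eq:chain},
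\begin{equation}\label{eq:Ht}
H_t\le\frac{a\log n}{1-\eps}\qquad\text{for all }t\ge(1-\eps)n.
\end{equation}
Since the $\eta_t$ telescope, we can fix $t$ with $(1-\eps)n\le t\le(1-\eps/2)n$
and
\begin{equation}\label{eq:eta}
\eta_t=O\left(\frac{a\log n}n\right)=O\left(\frac{u\log n}{n^2}\right).
\end{equation}
Note that $k\ge\eps n/2$ and $\eta_t=o(1)$.

\begin{claim}\label{claim:event}
There are $L,\ell>0$ such that $L^2/\ell^2=\Omega(n^{2+\eps/2}/u)$, that
$Lk=\Omega(n^2/u)$, and that the event
\[
E=\{x_{ij}\ge L,\ \ x_{i'j'}\ge L,\ \ x_{ij'}\le\ell,\ \ x_{i'j}\le\ell\}
\]
satisfies $Q'(E)\ge\eps^2/8$.
\end{claim}
\begin{proof}
Under $Q'$, the random variable $\log(k/x_{ij})$ is non-negative and has mean
$H_t$. Each of $x_{ij'}$ and $x_{i'j}$ has mean $1$.

Suppose first that $u\ge\sqrt n$. Take $L=kn^{-a/(1-3\eps/2)}$ and
$\ell=16/\eps^2$. By~\eqref{eq:Ht} and Markov's inequality,
\[
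Q'(x_{ij}<L)\le\frac{1-3\eps/2}{1-\eps}\le1-\frac\eps2.
\]
The pairs $(i,j)$ and $(i',j')$ are independent and identically distributed given
$T$. So, by Jensen's inequality, $x_{ij}$ and $x_{i'j'}$ are both at least $L$
with probability at least $\eps^2/4$. Hence $Q'(E)\ge\eps^2/4-2/\ell=\eps^2/8$.

The exponent $2a/(1-3\eps/2)$ is at most $\min\{1-\eps/2,\,4a\}$. If $a\ge1/16$,
this gives $uL^2\ge k^2n^{\eps/2}/16$. If $a<1/16$, it gives
$uL^2\ge k^2n^{1/4}$. In both cases $L^2=\Omega(n^{2+\eps/2}/u)$, and
$Lk\ge L^2$.

Suppose now that $u<\sqrt n$. Take $L=k/2$ and $\ell=n^{-1/4}$, which satisfy the
first two requirements. Here
\[
\delta:=Q'(x_{ij}<L)\le H_t/\log2=O(n^{-1/2}\log n).
\]
As $(i,j')$ is uniform given $T$, we have
$\E_{Q'}[x_{ij'};\,x_{ij'}<L]=\delta$. Therefore
\[
Q'(x_{ij'}>\ell)\le1/L+\delta/\ell=o(1).
\]
The same holds for $x_{i'j}$, so $Q'(E)=1-o(1)$.
\end{proof}

Let $E$ be given by Claim~\ref{claim:event}. Then $Q(E)\ge\eps^2/8-1/k$, so
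$P(E)=\Omega(1)$ by Lemma~\ref{lem:compare}. Lemma~\ref{lem:switch}(a) gives
$Q(E^*)\le\ell^2/L^2$. Applying the second inequality of Lemma~\ref{lem:compare}
with $K=n^{\eps/2}$, and using~\eqref{eq:eta}, we get
\[
P(E^*)\ \le\ \frac{\eta_t+n^{\eps/2}\ell^2/L^2}{(\eps/2)\log n}
\ =\ O\left(\frac u{n^2}\right).
\]
Lemma~\ref{lem:switch}(c) now shows that $\rho=\Omega(n^2/u)$.
\end{proof}

\section{Young subgroups give the right order above $\sqrt{n!}$}\label{sec:large}

In this section we prove Theorem~\ref{thm:large} and deduce
Theorem~\ref{thm:exponent}.

\thmLarge*

We shall use Lemma~\ref{lem:switch} to show that the ratio
$x_{ij}x_{i'j'}/(x_{ij'}x_{i'j})$ is seldom much larger than $\rho$. The next
lemma bounds $h(x)$ for matrices with this property. For $s\ge0$, let
\[
g(s)=2s+2\log(1+s).
\]

\begin{lem}\label{lem:matrix}
Let $x$ be a balanced $k\times k$ matrix with $k\le n$, and let $\lambda\ge0$.
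Choose $(i,j)$ and $(i',j')$ independently from the distribution $x/k^2$. Put
$\hat x_{ab}=\max\{x_{ab},1/n\}$, and let
\[
Z=\log\frac{x_{ij}\,x_{i'j'}}{\hat x_{ij'}\,\hat x_{i'j}},\qquad
D=\E\max\{Z-\lambda,0\}.
\]
Then $g(h(x))\le\lambda+32D+162$.
\end{lem}
\begin{proof}
Write $h=h(x)$. We may assume that $h\ge1$; note also that $h\le n$. Call an
entry \emph{heavy} if it is at least $e^{h/2}$, and \emph{light} otherwise. Let
$F$ be the event that $x_{ij}$ is heavy, let $\theta$ be its probability, and put
$\omega=(1-\theta)h$. Since $\E\log x_{ij}=h$, we have $\theta>0$ and
\begin{equation}\label{eq:numerator}
\E[\log x_{ij};F]\ge h-\frac{(1-\theta)h}2=\theta h+\frac\omega2,\qquad
\E[\log x_{i'j'};F]=\theta h.
\end{equation}

Next we bound the denominator. A heavy entry $y$ satisfies
$\log(hy)\le2\log y\le y$. So every entry $y$ satisfies
\[
\log\max\{y,1/n\}\ \le\ \log\big(y\mathbf 1_{y\text{ light}}+1/h\big)
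+y\mathbf 1_{y\text{ heavy}}.
\]
Take $y=x_{ij'}$, which is a uniformly random entry. Then
$y\mathbf 1_{y\text{ light}}$ has mean $1-\theta$, and
$y\mathbf 1_{y\text{ heavy}}$ has mean $\theta$. Conditioning on $F$ multiplies
these means by at most $1/\theta$. By Jensen's inequality,
\[
\E[\log\hat x_{ij'}\mid F]\ \le\ \log\Big(\frac{1-\theta}\theta+\frac1h\Big)+1
\ \le\ \log\frac{1+\omega}{\theta h}+1.
\]
The same bound holds for $\hat x_{i'j}$.

Put $z=2h+2\log h-\lambda$. Together with~\eqref{eq:numerator}, these bounds give
\[
D\ \ge\ \E[Z-\lambda;F]\ \ge\
\theta z+\frac\omega2-2\theta\log(1+\omega)-2\theta\Big(1+\log\frac1\theta\Big).
\]
Since $2\log(1+\omega)\le\omega/4+3$ and $\theta(1+\log(1/\theta))\le1$, it
follows that
\[
\theta z+\omega/4\le D+5.
\]
We claim that $z\le32(D+5)$. We may assume that $z>0$. If $\theta\ge1/2$, then
$z\le2(D+5)$. Otherwise $h\le2\omega\le8(D+5)$, and $z\le4h$. This proves the
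claim, and the lemma follows because $g(h)\le\lambda+z+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The upper bound is Lemma~\ref{lem:young}. For the lower bound, let $|A|=m$ and
keep the notation of Section~\ref{sec:switch}. We may assume that $n$ is large
and that $\rho\le n/(\log n)^4$. Writing $\lambda=\log\rho$, we have to show that
$g(c)\le\lambda+O(1)$.

Fewer than $n/\log n$ values of $t$ have $k<n/\log n$. As
$\sum_t\eta_t\le H_0\le\log n$, at most $n/\log n$ values have
$\eta_t>(\log n)^2/n$. These two sets of values together contribute at most $2n$
to the second sum in~\eqref{eq:chain}. So we can fix $t$ with
\[
k\ge\frac n{\log n},\qquad\eta_t\le\frac{(\log n)^2}n,\qquad
\E\,h(x^T)\ge c-2.
\]

Define $Z$ as in Lemma~\ref{lem:matrix}, with $x=x^T$. Given $s\ge0$, let
$E=\{Z\ge\lambda+s\}$ and $q=Q(E)$. By Lemma~\ref{lem:switch}(a), we have
$Q(E^*)\le qe^{-s}/\rho$. Lemma~\ref{lem:compare} then gives
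\[
q\le2P(E)+2\eta_t\qquad\text{and}\qquad P(E^*)\le2qe^{-s}/\rho+2\eta_t.
\]
By Lemma~\ref{lem:switch}(b),
\[
q^2\ \le\ 8P(E)^2+8\eta_t^2
\ \le\ 16qe^{-s}+8\rho\Big(2\eta_t+\frac4k\Big)+8\eta_t^2
\ \le\ 16qe^{-s}+\frac{25}{(\log n)^2}.
\]
Hence $q\le16e^{-s}+5/\log n$. Since $Z\le4\log n$, we obtain
\[
\E_{Q'}\max\{Z-\lambda,0\}\ \le\
\int_0^{4\log n}\Big(16e^{-s}+\frac5{\log n}+\frac1k\Big)\,ds\ \le\ 37.
\]

Let $D_T$ be the conditional expectation of $\max\{Z-\lambda,0\}$ given $T$, and
define $h_0\ge0$ by $g(h_0)=\lambda$. Since $g'\ge2$, Lemma~\ref{lem:matrix}
gives $h(x^T)\le h_0+16D_T+81$. Averaging over $T$, we find that $c\le h_0+675$.
Since $g'\le4$, we conclude that $g(c)\le\lambda+2700$.

Finally, if $m\ge(\log n)^{3n}\sqrt{n!}$, then
$c\le\frac12\log n-3\log\log n$. For large $n$ this implies that
$(1+c)^2e^{2c}\le n/(\log n)^4$, which gives the last assertion.
\end{proof}

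\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Here $c=(1-\alpha+o(1))\log n$, so $(1+c)^2e^{2c}=n^{2-2\alpha+o(1)}$. The result
follows from Theorem~\ref{thm:large} and Lemma~\ref{lem:balls}.
\end{proof}

\section{The asymptotic answer for fixed $c$}\label{sec:limit}

It remains to prove our result about sets of exponentially small density.

\thmLimit*

We first note that $\gamma$ is finite, non-decreasing and continuous. It is
finite because the $q\times q$ matrix with diagonal entries $(q+1)/2$ and other
entries $1/2$ has $h\to\infty$ as $q\to\infty$. For continuity, observe that
positive balanced matrices satisfy $h(x\otimes y)=h(x)+h(y)$ and
$\Delta(x\otimes y)\le\Delta(x)\Delta(y)$. Take for $y$ a balanced $2\times2$
matrix with entries close to $1$ but not equal to $1$. This shows that for every
$\eps>0$ there is $\delta>0$ such that $\gamma(s+\delta)\le(1+\eps)\gamma(s)$ for
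all $s$.

\subsection{The upper bound}

Fix a positive balanced $q\times q$ matrix $x$ with $h(x)>c_0$. As $\gamma$ is
continuous, it suffices to show that $v(n,m)\le\Delta(x)+o(1)$. Implied constants
in this subsection may depend on $x$.

Split $[n]$ into parts $V_1,\dots,V_q$ whose sizes differ by at most one. The
\emph{type} of $\sigma$ is the matrix with entries
$n_{ab}=|\sigma(V_a)\cap V_b|$, and its \emph{weight} is
$w(\sigma)=\prod_{a,b}x_{ab}^{n_{ab}}$. The weights of adjacent permutations
differ by a factor of at most $\Delta(x)$.

Consider a type, and put $y_{ab}=q^2n_{ab}/n$. By Stirling's formula, the
proportion of permutations of this type is
\[
\frac{\prod_a(|V_a|!)^2}{n!\,\prod_{a,b}n_{ab}!}=e^{-nh(y)+O(\log n)}.
\]
Their weight is at most $e^{nh(y)}$, since
$\sum y_{ab}\log x_{ab}\le\sum y_{ab}\log y_{ab}$. There are $n^{O(1)}$ types, so
the average weight over $S_n$ is at most $n^{O(1)}$.

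As $x$ is positive and balanced, for large $n$ there is a type with
$n_{ab}=nx_{ab}/q^2+O(1)$ for all $a,b$. Let $B$ be the set of permutations of
this type. It has density $e^{-nh(x)+O(\log n)}$, and its members have weight
$e^{nh(x)+O(1)}$. Markov's inequality, applied to the weight, gives
\[
|N^t(B)|\le n^{O(1)}\Delta(x)^t|B|\qquad\text{for all }t.
\]
For $t=\lceil\sqrt n\,\rceil$, the right-hand side is
$(\Delta(x)+o(1))^t|B|$, and it is also $o(m)$. Since $m/n!\to0$,
Lemma~\ref{lem:translates} gives $v(n,m)\le\Delta(x)+o(1)$.

\subsection{The lower bound}

The argument has three steps. We first fix some values of the permutation, in
such a way that fixing a few more cannot noticeably reduce the ratio between the
densities of $N(A)$ and $A$. We deduce that the two sets then have almost
proportional local densities, so that exchanging two values changes the local
density of $A$ by a factor of at most about $|N(A)|/|A|$. Finally, we use pinning
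to extract a matrix that nearly satisfies the conditions in the definition of
$\gamma$. The following proposition, proved in Section~\ref{sec:repair}, corrects
such a matrix.

\begin{restatable}{prop}{propRepair}\label{prop:repair}
For all $\beta>1$ and $\eps>0$ there is $\delta>0$ with the following property.
Let $x$ be a $k\times k$ matrix with entries in $[1/\beta,\beta]$. Suppose that
all but at most $\delta k$ rows and $\delta k$ columns have average within
$\delta$ of $1$, and that $x_{ij}x_{i'j'}\le\beta x_{ij'}x_{i'j}$ for all but at
most $\delta k^4$ quadruples $(i,i',j,j')$. Then there is a positive balanced
matrix $y$ with $\Delta(y)\le\beta+\eps$ and $h(y)\ge h(x)-\eps$.
\end{restatable}

Suppose that the lower bound in Theorem~\ref{thm:limit} fails. Then there is a
constant $\rho<\gamma(c_0)$ such that, for infinitely many $n$, some
$A\subseteq S_n$ of density $e^{-(c_0+o(1))n}$ has $|N(A)|\le\rho|A|$. By the
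continuity of $\gamma$, we can fix positive constants $c_1,c_2,\beta,\eps$ with
\[
c_1+4\eps<c_2<c_0\qquad\text{and}\qquad\rho<\beta<\beta+\eps<\gamma(c_1).
\]
Let $\delta$ be given by Proposition~\ref{prop:repair}. It suffices to find a
matrix $x$ that satisfies the hypotheses of the proposition and has
$h(x)\ge c_1+\eps$, since the resulting matrix $y$ contradicts the definition of
$\gamma(c_1)$.

A \emph{cell} is a pair $(i,j)$, with row $i$ and column $j$. A \emph{matching}
is a set of cells no two of which share a row or a column. A permutation
$\sigma$ \emph{extends} a matching $T$ if $\sigma(i)=j$ for all $(i,j)\in T$.
Write $p_T(B)$ for the proportion of the permutations extending $T$ that lie in
$B$.

\begin{claim}\label{claim:restrict}
For every $0<\theta<1$ and every positive integer $k_0$, there are $k>k_0$,
non-empty sets $A',B'\subseteq S_k$ with $N(A')\subseteq B'$, and $a>0$ such that
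the following holds. Put
\[
X_T=\frac{p_T(A')}{p_\emptyset(A')},\qquad
Y_T=\frac{p_T(B')}{p_\emptyset(A')},\qquad b=Y_\emptyset.
\]
Then $a+b\le\rho+\theta$, and every matching $T$ in $[k]^2$ satisfies
\begin{equation}\label{eq:minimal}
Y_T\ \ge\ (a+b)X_T-a\,e^{-\theta c_2|T|}X_T^{1+\theta}.
\end{equation}
\end{claim}
\begin{proof}
Let $K=(\rho+1)(k_0!)^\theta$. For matchings $T$ in $[n]^2$ with $p_T(A)>0$,
define
\[
\Psi(T)=\frac{p_T(N(A))}{p_T(A)}+K\Big(p_T(A)\,e^{c_2(n-|T|)}\Big)^\theta.
\]
As $c_2<c_0$, we may take $n$ so large that $\Psi(\emptyset)\le\rho+\theta$. Let
$T_0$ minimise $\Psi$, and let $k=n-|T_0|$. If $k\le k_0$, then
$p_{T_0}(A)\ge1/k_0!$ and so $\Psi(T_0)>\rho+1$. Hence $k>k_0$.

The permutations extending $T_0$ span a copy of the transposition graph on $S_k$.
Let $A'$ and $B'$ be the intersections of $A$ and $N(A)$ with this copy, and let
$a$ be the second term of $\Psi(T_0)$. Then $a+b=\Psi(T_0)\le\rho+\theta$.
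Inequality~\eqref{eq:minimal} is trivial if $X_T=0$, and otherwise it says that
$\Psi(T_0\cup T)\ge\Psi(T_0)$.
\end{proof}

If $T'$ is obtained from $T$ by applying a transposition to the columns, then
$X_{T'}\le Y_T$, because $N(A')\subseteq B'$. Also $X_T\le Y_T$. Averaging over
the column of a new cell $e$, we see that
\begin{equation}\label{eq:step}
X_{T\cup\{e\}}\le Y_T\qquad\text{and}\qquad X_T\le Y_{T\cup\{e\}}
\end{equation}
whenever $T\cup\{e\}$ is a matching.

Fix an integer $r$, large in terms of $\rho,\beta,\eps$ and $\delta$. We apply
Claim~\ref{claim:restrict} along a sequence with $\theta\to0$ and $k\to\infty$.
From now on $o(1)$ refers to this sequence, and for random variables it denotes
convergence to zero in probability.

Let $e_1,\dots,e_r$ be a uniformly random sequence of cells of $[k]^2$ with
distinct rows and distinct columns. Write $X_t$ and $Y_t$ for the values of $X$
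and $Y$ at $\{e_1,\dots,e_t\}$. These are martingales, with means $1$ and $b$.
For $t\ge2$, let $X_t^*$ and $Y_t^*$ be the values obtained after exchanging the
columns of $e_{t-1}$ and $e_t$. Put $M=(\rho+1)^r$.

\begin{claim}\label{claim:local}
We have
\begin{equation}\label{eq:entropy}
\E[X_r;\,X_r>M]=o(1)\qquad\text{and}\qquad
\E[X_r\log X_r;\,X_r\le M]\ge c_2r-o(1).
\end{equation}
Moreover, for $1\le t\le r$ (and $t\ge2$ in the last inequality),
\begin{equation}\label{eq:lipschitz}
X_t\le\rho X_{t-1}+o(1),\qquad X_{t-1}\le\rho X_t+o(1),\qquad
X_t\le\rho X_t^*+o(1).
\end{equation}
\end{claim}
\begin{proof}
Let $\tau$ be the first $t\le r$ with $Y_t\ge(a+b)X_t$, and let $\tau=\infty$ if
there is none. If $\tau=\infty$, then by~\eqref{eq:step} we have
$X_{t+1}\le Y_t\le(\rho+1)X_t$ for all $t<r$, so $X_r\le M$. Stop both
martingales at time $\min\{\tau,r\}$, and use~\eqref{eq:minimal} when
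$\tau=\infty$. This gives
\[
b\ \ge\ (a+b)-a\,e^{-\theta c_2r}\,\E[X_r^{1+\theta};\,\tau=\infty].
\]
As $a>0$, it follows that
\[
\E[X_r^{1+\theta};\,X_r\le M]\ \ge\ e^{\theta c_2r}\ \ge\ 1+\theta c_2r.
\]
Hence $\E[X_r;\,X_r\le M]\ge M^{-\theta}=1-o(1)$, which is the first part
of~\eqref{eq:entropy}. Since $\E X_r=1$, we also get
\[
\E\big[(X_r^{1+\theta}-X_r)/\theta;\ X_r\le M\big]\ge c_2r.
\]
This gives the second part, because $(y^{1+\theta}-y)/\theta\to y\log y$
uniformly on $[0,M]$.

If $X_r\le M$, then~\eqref{eq:minimal} shows that
$bX_r-Y_r\le aM(M^\theta-1)=o(1)$. So, by~\eqref{eq:entropy}, the positive part
of $bX_r-Y_r$ has mean $o(1)$. Since $bX_r-Y_r$ has mean zero, we get
$\E|Y_r-bX_r|=o(1)$. By the martingale property, $\E|Y_t-bX_t|=o(1)$ for every
$t\le r$. Thus $Y_t\le\rho X_t+o(1)$. Likewise $Y_t^*\le\rho X_t^*+o(1)$, as
$(X_t^*,Y_t^*)$ has the same distribution as $(X_t,Y_t)$.
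Now~\eqref{eq:lipschitz} follows from~\eqref{eq:step} and the inequality
$X_t\le Y_t^*$.
\end{proof}

For the last step it is convenient to have independent cells and bounded
functions. So let $e_1,\dots,e_r$ now be independent uniform cells, and set
$X_t=0$ if two of $e_1,\dots,e_t$ share a row or a column. This happens with
probability $o(1)$, so Claim~\ref{claim:local} remains true. Let $W_r$ be the
point of $[\beta^{-r},\beta^r]$ nearest to $X_r$, and let
\[
W_t=W(e_1,\dots,e_t)=\E[W_r\mid e_1,\dots,e_t].
\]
Each $W_t$ is a symmetric function of $e_1,\dots,e_t$.
By~\eqref{eq:lipschitz}, we have $W_r=X_r$ with probability $1-o(1)$. Together
with~\eqref{eq:entropy}, this gives $\E|W_r-X_r|=o(1)$. Also
$\E[X_r\mid e_1,\dots,e_t]=(1-O(r^2/k))X_t$. Hence
\begin{equation}\label{eq:close}
\E|W_t-X_t|=o(1)\qquad\text{for }0\le t\le r.
\end{equation}
In particular $W_0=1+o(1)$, and~\eqref{eq:lipschitz} holds with $W$ in place of
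$X$.

For a sequence $T$ of $t\le r-2$ cells, define
\[
z_T(e)=\frac{W(T,e)}{W(T)},\qquad z_T(e,e')=\frac{W(T,e,e')}{W(T)},
\]
\[
I(T)=\frac1{k^4}\sum_{e,e'}z_T(e,e')\log\frac{z_T(e,e')}{z_T(e)\,z_T(e')}.
\]
We write $z_T$ for the $k\times k$ matrix with entries $z_T(e)$. These entries
have average $1$ and are at most $\beta^{2r}$. The number $I(T)$ is a mutual
information, so it is non-negative.

Let $\beta'=(\rho+\beta)/2$. With probability $1-o(1)$, the sequence
$T=(e_1,\dots,e_t)$ is \emph{typical}, meaning that it has the following
properties.
\begin{enumerate}
\item[(i)] All but $o(k^2)$ entries of $z_T$ lie in $[1/\beta,\beta]$.
\item[(ii)] All but $o(k)$ rows and columns of $z_T$ have average $1+o(1)$.
\item[(iii)] For all but $o(k^4)$ quadruples,
$z_T\big((i,j),(i',j')\big)\le\beta'z_T\big((i,j'),(i',j)\big)$.
\end{enumerate}
Indeed, (i) and (iii) follow from~\eqref{eq:lipschitz} for $W$, the bound
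$W\ge\beta^{-r}$, and Markov's inequality. For (ii), note that as $e_{t+1}$ runs
over a row or column not used by $T$, the average of $X_{t+1}$ is $(1-t/k)X_t$,
and apply~\eqref{eq:close}.

\begin{claim}\label{claim:pin}
Far enough along the sequence, there is a typical $T$ with
$h(z_T)\ge c_1+2\eps$ and $I(T)\le r^{-1/2}\log\beta$.
\end{claim}
\begin{proof}
For $0\le t<r$, let
\[
d_t=\E\,W_{t+1}\log W_{t+1}-\E\,W_t\log W_t=\E\,W_{t+1}\log(W_{t+1}/W_t).
\]
By Jensen's inequality and~\eqref{eq:lipschitz} for $W$, we have
$0\le d_t\le\log\beta+o(1)$. By~\eqref{eq:entropy}, we have
$\sum_td_t\ge c_2r-o(1)$. For $t\le r-2$ and $T=(e_1,\dots,e_t)$, the symmetry of
$W$ gives
\[
\E\big[W_t\,h(z_T)\big]=d_t\qquad\text{and}\qquad
\E\big[W_t\,I(T)\big]=d_{t+1}-d_t.
\]
Choose $t$ uniformly from $\{0,\dots,r-2\}$, and then choose $T$ of length $t$
with probability proportional to $W(T)$. The mean of $h(z_T)-\sqrt r\,I(T)$ is at
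least
\[
\frac{c_2r-(1+\sqrt r)\log\beta}{r-1}-o(1)\ \ge\ c_1+3\eps,
\]
as $r$ is large. This random variable is at most $2r\log\beta$. Since $W$ is
bounded, $T$ is still typical with probability $1-o(1)$. So some typical $T$ has
$h(z_T)-\sqrt r\,I(T)\ge c_1+2\eps$. By (i), we have $h(z_T)\le\log\beta+o(1)$,
and the claim follows.
\end{proof}

Fix $T$ as in Claim~\ref{claim:pin}, and let
$\zeta=(\beta-\beta')/\big(\beta^2(1+\beta')\big)$, which does not depend on $r$.
By Pinsker's inequality, the average of $|z_T(e,e')-z_T(e)z_T(e')|$ is at most
$\sqrt{2I(T)}$. As $r$ is large, this difference exceeds $\zeta$ for at most
$\delta k^4/4$ pairs $(e,e')$. Hence, by (i) and (iii), for all but at most
$\delta k^4$ quadruples the four entries below lie in $[1/\beta,\beta]$ and
satisfy
\[
z_T(i,j)\,z_T(i',j')\ \le\ \beta'z_T(i,j')\,z_T(i',j)+(1+\beta')\zeta
\ \le\ \beta\,z_T(i,j')\,z_T(i',j).
\]

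Let $x$ be obtained from $z_T$ by moving each entry to the nearest point of
$[1/\beta,\beta]$. This changes $o(k^2)$ entries, each by a bounded amount. So
$x$ still has property (ii), and $h(x)\ge c_1+\eps$. Thus $x$ satisfies the
hypotheses of Proposition~\ref{prop:repair}, and we have the desired
contradiction.

\subsection{Proof of Proposition~\ref{prop:repair}}\label{sec:repair}

We remove the exceptional rows, columns and quadruples by passing to a small
random submatrix.

\propRepair*

\begin{proof}
Choose $\xi>0$ small in terms of $\beta$ and $\eps$, then an integer $q$ large in
terms of $\beta$ and $\xi$, and finally $0<\delta<\xi$ with
$(q^4+2q)\delta<1/2$. Pick $i_1,\dots,i_q,j_1,\dots,j_q$ independently and
uniformly from $[k]$, and let $z_{ab}=x_{i_aj_b}$.

With probability more than $1/2$, no chosen row or column is exceptional, and no
quadruple $(i_a,i_{a'},j_b,j_{b'})$ with $a\ne a'$ and $b\ne b'$ is exceptional.
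In that case $\Delta(z)\le\beta$. By Hoeffding's inequality, with probability at
least $1-4q\,e^{-2q\xi^2/\beta^2}$, every row and column average of $z$ is within
$\xi$ of the corresponding average of $x$. Also, $h(z)$ has mean $h(x)$ and
variance $O_\beta(1/q)$. So there is an outcome in which $\Delta(z)\le\beta$,
$h(z)\ge h(x)-\xi$, and all the row averages $R_a$ and column averages $C_b$ of
$z$ are within $2\xi$ of $1$.

Let $\bar z$ be the average entry of $z$, and put
\[
y_{ab}=z_{ab}-R_a-C_b+\bar z+1.
\]
Every row and column of $y$ has average $1$, and $|y_{ab}-z_{ab}|\le6\xi$. The
entries of $z$ lie in $[1/\beta,\beta]$. So, for small enough $\xi$, the matrix
$y$ is positive and has $\Delta(y)\le\beta+\eps$ and $h(y)\ge h(x)-\eps$.
\end{proof}

With this, Theorem~\ref{thm:limit} is proved.

\section{Conclusion}\label{sec:conclusion}

Our answer to Question~\ref{q:main} is asymptotic. We do not identify the
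extremal sets, and our estimates are not designed to measure $v(n,m)-1$ when
$c\to0$. There is also one range in which we have not found the order of
magnitude. For fixed $0<\eps<1/2$ and
$(n!)^{1/2-\eps}\le m\le(\log n)^{3n}\sqrt{n!}$, Theorem~\ref{thm:large} and
Lemma~\ref{lem:balls} show only that $v(n,m)$ is $\Omega(n/(\log n)^4)$ and
$O(n)$.

\begin{question}
Is $v(n,m)$ always within an absolute constant factor of the smaller of
$(1+c)^2e^{2c}$ and $n^2\log n/\log(nm)$?
\end{question}

Theorems~\ref{thm:large} and~\ref{thm:limit} together imply that
$\gamma(s)=\Theta\big((1+s)^2e^{2s}\big)$. We do not have a closed formula for
$\gamma$, and the following example suggests that there may be a second change of
behaviour.

\begin{ex}\label{ex:two}
Fix $\lambda>0$ and let $q\to\infty$. We describe two balanced $q\times q$
circulant matrices with $\Delta\le e^\lambda$. In the first, the entry in position
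$(a,b)$ is proportional to $e^{\lambda\{(a-b)/q\}}$, where the braces denote the
fractional part. Then
\[
h\to\frac\lambda2\coth\frac\lambda2-1-\log\frac{\sinh(\lambda/2)}{\lambda/2}.
\]
In the second, the entries take two values whose ratio is $e^{\lambda/2}$. With
the best proportion of large entries,
\[
h\to\frac\lambda4\coth\frac\lambda4-1+\log\frac{\sinh(\lambda/4)}{\lambda/4}.
\]
As $\lambda\to0$, these limits are asymptotic to $\lambda^2/24$ and
$\lambda^2/32$, so the first matrix is better. As $\lambda\to\infty$, they are
asymptotic to $\log\lambda$ and $\lambda/2$, so the second is better.
\end{ex}

It would be interesting to know whether, for every $s>0$, one of the two families
in Example~\ref{ex:two} approaches the infimum that defines $\gamma(s)$.

\end{document}
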